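\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\N}{\mathsf N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Span}{Span}

\title{The Optimal List Size for List Recovery of\\ Linear and Folded Linear Codes}
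\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list recovery, each coordinate of a code comes with $\ell$ candidate symbols, and one asks how many codewords can use a candidate in all but a $\rho$ fraction of the coordinates. For linear and folded linear codes of rate $R$ and $\rho=1-R-\eps$, the best possible list size was known to lie between $\ell^{\lfloor R/\eps\rfloor}$ and $(\ell/(R+\eps))^{O(1+R/\eps)}$.

We show that it is
\[
\Theta\!\left(\frac{\ell^{\,1+R/\eps}}{R+\eps}\right),
\]
with absolute implied constants, for every $\ell\ge2$ and all $R,\eps>0$ with $R+\eps\le1$. The upper bound is attained by explicit folded Reed--Solomon codes, explicit univariate multiplicity codes, random linear codes and random Reed--Solomon codes. The lower bound holds for every sufficiently long linear or folded linear code. Its construction also disproves, for every $\ell\ge2$, a conjecture of Chen and Zhang (STOC 2025) on the exact rate--radius tradeoff.

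The proof begins with a discrete Brascamp--Lieb inequality for arbitrary concave coding costs, which contains the known entropy and remainder inequalities. This inequality already gives the explicit list size $\frac{1-R}{\eps}\ell^{1+R/\eps}$. The remaining factor is removed using a supermodular potential on subspaces.
\end{abstract}

\section{Introduction}

An error-correcting code $\mathcal C\subseteq\Sigma^n$ is useful to the extent that few of its codewords are consistent with any noisy observation. In list decoding, the observation is one symbol per coordinate. In \emph{list recovery}, it is a small set of symbols per coordinate. This more general problem arises in decoding concatenated codes and in constructing expanders and condensers.

Formally, $\mathcal C$ is \emph{$(\rho,\ell,L)$ list-recoverable} if, for all $S_1,\dots,S_n\subseteq\Sigma$ of size at most $\ell$, at most $L$ codewords $c$ satisfy $c_i\in S_i$ for at least $(1-\rho)n$ indices $i$. Over large alphabets, a code of rate $R$ can have bounded $L$ up to radius $1-R$, so we write $\rho=1-R-\eps$. Unstructured random codes achieve $L=O(\ell/\eps)$, and their exact tradeoff was recently found in \cite{BCPZ26}. This paper concerns $\F_q$-linear codes $\mathcal C\subseteq(\F_q^s)^n$, which behave very differently. Table~\ref{tab} summarizes the bounds.

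\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|}
\hline
Codes & List size $L$\\ \hline
Folded RS, multiplicity \cite{KRSW23,Tam24} & $(\ell/\eps)^{O((1+\log\ell)/\eps)}$\\
Random linear, random RS \cite{LS25} & $(\ell/\eps)^{O(\ell/\eps)}$\\
All four families \cite{BCDZ25} & $(\ell/(R+\eps))^{O(1+R/\eps)}$\\
All four families (this work) & $O\big(\ell^{1+R/\eps}/(R+\eps)\big)$\\ \hline\hline
Lower bound \cite{CZ25,LMS25,LS25} & $\ell^{\lfloor R/\eps\rfloor}$\\
Lower bound (this work) & $\Omega\big(\ell^{1+R/\eps}/(R+\eps)\big)$\\ \hline
\end{tabular}
\caption{List recovery of $\F_q$-linear codes of rate $R$ at radius $1-R-\eps$, for $\ell\ge2$.}\label{tab}
\end{table}

\paragraph{Upper Bounds for Structured Codes.}
Guruswami and Rudra \cite{GR08} showed that folded Reed--Solomon (RS) codes reach radius $1-R-\eps$ with lists of polynomial size. Guruswami and Wang \cite{GW13} confined the list to a low-dimensional subspace, and pruning this subspace gave lists of constant size \cite{KRSW23,Tam24}. Li and Shagrithaya \cite{LS25} obtained constant bounds for random linear and random RS codes.

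The closest work to ours is that of Brakensiek, Chen, Dhar and Zhang \cite{BCDZ25}. They observed that the subspace design property of a code is the hypothesis of a discrete Brascamp--Lieb inequality, and deduced the first bound polynomial in $\ell$. For an optimal design, their argument gives $L\le(\ell/(R+\eps))^{1+R/\eps}$, as recorded in \cite{GG25}. To our knowledge this has remained the best bound, including in the later work \cite{GGH26,BCPZ26,CCSZ26}.

\paragraph{The Remaining Gap.}
Linear codes need $L\ge\ell^{\lfloor R/\eps\rfloor}$ \cite{CZ25,LMS25,LS25}; see \cite{GLM22} for an earlier zero-error bound. The upper and lower bounds differ by a factor exponential in $1/\eps$. For example, when $R=1/10$ and $\ell=2$, they are roughly $20^{R/\eps}$ and $2^{R/\eps}$. This leaves the following problem, which sharpens one treated in \cite{BCDZ25}.

\begin{open}\label{open}
What is the smallest list size that $\F_q$-linear codes of rate $R$ can achieve at radius $1-R-\eps$? Do the standard families achieve it?
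\end{open}

\paragraph{The Chen--Zhang Conjecture.}
Chen and Zhang proposed an exact answer for list sizes of the form $\ell^a-1$. We state it in the form used in \cite{BCDZ25}.

\begin{conjecture}[{\cite[Conjecture 3.6]{CZ25}}]\label{conj}
Let $\ell,a\ge2$ be integers, $L+1=\ell^a$ and $\rho\le1-\frac{\ell}{L+1}$. Folded RS codes with appropriate evaluation points and large enough $s$ and $n$ are $(\rho,\ell,L)$ list-recoverable at every fixed rate below
\[
R^*=\frac{a-1}{a}\left(1-\frac{\rho(L+1)}{L+1-\ell}\right).
\]
\end{conjecture}

The conjecture holds for $(\ell,L)=(2,3)$ \cite{CZ25} and for $\rho=0$ \cite{CCSZ26,BCDZ25}. The general case is listed as open in \cite{CCSZ26}.

\subsection{Our Results}

We answer Open Problem~\ref{open} up to an absolute constant. The upper bound uses only the subspace design property. A code is a \emph{$(d,R)$-design} if, in every subcode of dimension $d'\le d$, the codewords vanishing at a random coordinate form a space of expected dimension at most $Rd'$. Codes of rate $R$ can come arbitrarily close to this condition.

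\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $R,\eps>0$ with $R+\eps\le1$. Every $(\lfloor\ell/\eps\rfloor,R)$-design code is $(1-R-\eps,\ell,L)$ list-recoverable with
\[
\text{\emph{(a)}}\quad L=\frac{1-R}{\eps}\,\ell^{1+R/\eps}\quad(\ell\ge1),
\qquad\qquad
\text{\emph{(b)}}\quad L=\frac{C}{R+\eps}\,\ell^{1+R/\eps}\quad(\ell\ge2).
\]
\end{theorem}

\begin{theorem}[Matching Lower Bound]\label{thm:lower}
Let $\ell\ge2$ and $R,\eps>0$ with $R+\eps\le1$, and let $n$ be large in terms of these parameters. For all $q$ and $s$, an $\F_q$-linear code in $(\F_q^s)^n$ of rate at least $R$ can be $(1-R-\eps,\ell,L)$ list-recoverable only if $L\ge\frac{1}{17(R+\eps)}\ell^{1+R/\eps}$.
\end{theorem}

Bound (a) contains two known tight results. At $\ell=1$ it is the generalized Singleton bound \cite{ST23}, which designs attain by \cite{CZ25}. At $R+\eps=1$ it is the zero-error bound $\ell^{1/(1-R)}$ of \cite{BCDZ25}. By Bernoulli's inequality, it never exceeds $(\ell/(R+\eps))^{1+R/\eps}$. Bound (b) gives the optimal order for the standard families.

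\begin{corollary}\label{cor:families}
Let $\ell\ge2$ and $R,\eps>0$ with $R+\eps\le1$, and put $L=\big\lfloor\frac{2C}{R+\eps}\ell^{1+R/\eps}\big\rfloor$. The following codes of rate $R$ are $(1-R-\eps,\ell,L)$ list-recoverable.
\begin{itemize}\itemsep0pt
\item Explicit $s$-folded RS codes and $s$-order multiplicity codes, for $s\ge16\ell\log\ell/\eps^3$.
\item The explicit constant-alphabet codes of \cite{GGH26}, with suitable parameters.
\item Random linear codes, with probability $1-o_n(1)$, for $q\ge\exp(O(\ell\log^2\ell/\eps^4))$.
\item Random RS codes, with probability $1-o_n(1)$, for $q\ge cn$, where $c=c(\ell,R,\eps)$.
\end{itemize}
\end{corollary}

For comparison, the result of \cite{BCDZ25} for random linear codes needs $q$ exponential in the list size. Finally, the factor $1/(R+\eps)$ in Theorem~\ref{thm:lower} comes from a construction that Conjecture~\ref{conj} does not account for.

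\begin{theorem}\label{thm:false}
Conjecture~\ref{conj} is false for every $\ell\ge2$. It fails at $\rho=1-1/\ell$ whenever $a\ge3$ and $\ell^{a-2}\ge(a-1)^2$.
\end{theorem}

For instance, at $(\rho,\ell,L)=(3/4,4,63)$ the conjectured rate is $2/15$, but no fixed rate above $1/8$ is possible.

\begin{remark}
We do not determine the exact rate threshold. Our constant $C=21e^{170}$ is not optimized, and for concrete parameters one should use (a). The folding in Corollary~\ref{cor:families} is larger than the $O(\ell/\eps^2)$ of \cite{BCDZ25}. With $s\ge16\ell/\eps^2$, our proof gives $L=\frac{C}{R+\eps}\ell^{\frac43(1+R/\eps)}$.
\end{remark}

\subsection{Technical Overview}

Write $b=1+R/\eps$ and $m=1/(R+\eps)$. The entropy argument of \cite{BCDZ25} gives $m^b\ell^b$, and the truth is $\Theta(m\ell^b)$. We close the gap in two steps.

\paragraph{Concave Costs.}
Entropy is the least expected length of a description. We replace the length by a concave function of it, in the spirit of Campbell's nonlinear costs \cite{Cam65}. Call $\varphi:[0,\infty)\to[0,\infty)$ a \emph{cost} if it is bounded, nondecreasing and concave with $\varphi(0)=0$, and put $\varphi(\infty)=\sup\varphi$. Given a cost $\varphi_x$ for each point $x$ of a finite vector space $V$, and a linear map $\pi$ on $V$, define
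\[
\Cost(\pi)=\inf_p\sum_{x\in V}\varphi_x\Big(\log\frac1{p(\pi(x))}\Big),
\]
where $p$ ranges over probability distributions on $\pi(V)$.

\begin{theorem}[Brascamp--Lieb for concave costs]\label{thm:bl}
Let $\pi_1,\dots,\pi_n$ be linear maps on $V$, and let $s_1,\dots,s_n\ge0$ satisfy $\dim U\le\sum_is_i\dim\pi_i(U)$ for all subspaces $U\subseteq V$. Then, for every family of costs,
\[
\Cost(\mathrm{id})\le\sum_{i=1}^n s_i\Cost(\pi_i).
\]
\end{theorem}

Let $X$ be a distribution on $V$. The costs $\varphi_x(a)=X(x)\one[a>0]$ give the remainder inequality of \cite{BCDZ25}. The costs $\varphi_x(a)=X(x)\min(a,c)$ give, as $c\to\infty$, the entropic inequality of \cite{CDKSY13,CC09}. We take $c$ finite. A codeword that disagrees at a coordinate then pays the flat fee $c$, and we no longer pay separately to say which codewords agree. This proves (a), which is at most $bm\ell^b$.

\paragraph{A Potential on Subspaces.}
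The extremal example consists of $m$ grids of size $\ell^b$, each agreeing with the input on its own set of coordinates. Bound (a) leaves room for about $b$ times as many grids, with overlapping agreement sets. Overlapping grids would have to share the same input lists, and we exploit this sharing.

From the input lists we build a supermodular function $r$ on subspaces, of total value at most $m\log\ell$. We show that if $C_0\ell^b$ codewords agree at one coordinate, where $C_0$ is a large constant, then the kernel of that coordinate has potential more than $\log\ell$. The design property forbids this from happening at every coordinate. A peeling argument then gives (b). The lower bound on $r$ comes from repeatedly conditioning on random agreeing coordinates. This is a variant of the pruning processes of \cite{KRSW23,AHS25,GG25}, analysed as in correlation rounding \cite{RT12}. An extra localization step makes the argument uniform as $R+\eps\to0$.

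\subsection{Open Questions}

\begin{enumerate}\itemsep0pt
\item What is the exact threshold? With $z=(1-\rho)(L+1)>\ell$, is every rate below $\frac{z-1}{L}\big(1-\frac{\log\ell}{\log z}\big)$ achievable? This is the correct value when $\ell=1$, and when $\rho=0$ and $L+1$ is a power of $\ell$.
\item Bound (a) extends to average-radius list recovery (Remark~\ref{rem:avg}). Does (b)?
\item Do random linear codes attain the optimal list size over fields of size $\ell^{\mathrm{poly}(1/\eps)}$?
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:warm} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:opt} proves Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:families}. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:false}. Section~\ref{sec:bl} proves Theorem~\ref{thm:bl} and is independent of the rest.

\section{Preliminaries}\label{sec:prelim}

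\paragraph{Notation.}
Logarithms and entropies use base $e$, and $\log_+y=\max(\log y,0)$. Vector spaces are finite-dimensional over $\F_q$. For a finite set $P$ of vectors, $\rk P$ is the largest size of an affinely independent subset. Thus $\rk P=1+\dim\Span(P-P)$ when $P\neq\emptyset$.

\subsection{Subspace Designs}

We view a code as a linear encoder $\F_q^k\to(\F_q^s)^n$ of rate $k/(sn)$. Let $H_i$ be the space of messages whose $i$th symbol is zero.

\begin{definition}
The code is a \emph{$(d,R)$-design} if $\sum_{i=1}^n\dim(U\cap H_i)\le Rn\dim U$ for every subspace $U\subseteq\F_q^k$ of dimension at most $d$.
\end{definition}

In the next two families, messages are polynomials $f$ of degree less than $k$. In the \emph{$s$-folded RS code}, the $i$th symbol is $(f(\gamma^j\alpha_i))_{0\le j<s}$. Here $\gamma$ generates $\F_q^\times$, and the points are \emph{appropriate}, meaning that all the $\gamma^j\alpha_i$ are distinct. In the \emph{$s$-order multiplicity code}, the $i$th symbol lists the Hasse derivatives of $f$ at $\alpha_i$ of orders $0,\dots,s-1$. Here the $\alpha_i$ are distinct and $q\ge sn$ is prime. A \emph{random linear code} has $s=1$ and a uniformly random generator matrix. A \emph{random RS code} has $s=1$ and random evaluation points.

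The following three results are used only for Corollary~\ref{cor:families}.

\begin{theorem}[\cite{GK16}]\label{thm:gk}
For every $d\le s$, folded RS codes and multiplicity codes of rate $R<1$ are $\big(d,\frac{Rs}{s-d+1}\big)$-designs.
\end{theorem}

\begin{theorem}[\cite{GGH26}]\label{thm:ggh}
For all $R\in(0,1)$, $d$ and $\mu>0$, there is an explicit family of $(d,R+\mu)$-design codes of rate $R$ whose alphabet size does not depend on $n$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.11]{LMS25}, as stated in \cite{BCDZ25}}]\label{thm:lms}
Fix $\rho\in[0,1]$ and $L\ge\ell\ge2$. There is a constant $c$ such that the following holds for all $\mu,R\in(0,1)$ and $q\ge2^{c/\mu}n$. If a random linear code of rate $R$ over $\F_q$ is $(\rho,\ell,L)$ list-recoverable with probability $1-o_n(1)$, then so is a random RS code of rate $R-\mu$ over $\F_q$.
\end{theorem}

\subsection{Entropy and Supermodular Functions}

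A real function $f$ on the subspaces of $V$ is called \emph{supermodular} here if $f(0)=0$, $f$ is nondecreasing, and
\[
f(Y)+f(Y')\le f(Y\cap Y')+f(Y+Y')\qquad\text{for all }Y,Y'.
\]
The restriction $f^U(Y)=f(Y\cap U)$ is again supermodular. So is the contraction $f_{/K}(Y/K)=f(Y)-f(K)$, defined on the subspaces of $V/K$.

For $\tau>0$, put $f_\tau(Y)=f(Y)-\tau\dim Y$. The maximizers of $f_\tau$ are closed under sums, so there is a largest one, which we call $\N_\tau(f)$. These spaces form the Harder--Narasimhan filtration of $f$ (see, e.g., \cite{Ran16,BdS21}). We prove the properties that we need.

\begin{lemma}\label{lem:hn}
Let $f$ and $f'$ be supermodular.
\begin{enumerate}\itemsep0pt
\item[(i)] $\int_0^\infty\dim\N_\tau(f)\,d\tau=f(V)$.
\item[(ii)] If $f'-f$ is nondecreasing, then $\N_\tau(f)\subseteq\N_\tau(f')$.
\item[(iii)] $\N_\tau(f^U)\subseteq U\cap\N_\tau(f)$, and the image of $\N_\tau(f)$ in $V/K$ lies in $\N_\tau(f_{/K})$.
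\item[(iv)] Let $\nu_i\ge0$, and suppose $\sum_i\nu_i\dim(Y\cap K_i)\le\theta\dim Y$ for all $Y$. Then $\sum_i\nu_if(U\cap K_i)\le\theta f(U)$ for all $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tau\mapsto\max_Yf_\tau(Y)$ is piecewise linear with slope $-\dim\N_\tau(f)$. It equals $f(V)$ at $0$ and vanishes for large $\tau$. This proves (i).

Write $\N=\N_\tau(f)$. Supermodularity and $f_\tau(Y\cap\N)\le f_\tau(\N)$ give
\begin{equation}\label{eq:add}
f_\tau(Y+\N)\ge f_\tau(Y)\qquad\text{for every }Y.
\end{equation}
Under the hypothesis of (ii), the same inequality holds for $f'_\tau$. Taking $Y=\N_\tau(f')$ shows that $Y+\N$ maximizes $f'_\tau$, so $\N\subseteq Y$.

For (iii), we have $\N_\tau(f^U)\subseteq U$ because $\tau>0$. If $Y\subseteq Y'$, supermodularity applied to $Y$ and $Y'\cap U$ gives $f(Y)+f(Y'\cap U)\le f(Y\cap U)+f(Y')$. Thus $f-f^U$ is nondecreasing, and (ii) applies. The claim about $V/K$ follows from \eqref{eq:add} with $Y$ the preimage of $\N_\tau(f_{/K})$.

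For (iv), apply (i) and (iii) to the restriction of $f^U$ to $K_i$. This gives $f(U\cap K_i)\le\int_0^\infty\dim(K_i\cap\N_\tau(f^U))\,d\tau$. Sum with weights $\nu_i$, and use the hypothesis and (i).
\end{proof}

For a nonnegative function $F$ on a finite set, let
\begin{equation}\label{eq:ent}
\Ent(F)=\sum_xF(x)\log\frac{\|F\|_1}{F(x)}=\min_p\sum_xF(x)\log\frac1{p(x)},
\end{equation}
where $p$ ranges over probability distributions. The second formula shows that $\Ent$ is nondecreasing in $F$. For $F$ defined on $V$, put
\[
\cE_F(U)=\sum_{z\in V/U}\Ent(F|_z).
\]
If $X$ has law $F/\|F\|_1$, then $\cE_F(U)=\|F\|_1H(X\mid X+U)$. Submodularity of Shannon entropy therefore makes $\cE_F$ supermodular. Let $\pi F$ be the function on $V/K$ obtained by summing $F$ over cosets. The chain rule says that $(\cE_F)_{/K}=\cE_{\pi F}$. In particular, every increment of $\cE_F$ is nondecreasing in $F$, so
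\begin{equation}\label{eq:mono}
F\le F'\quad\Longrightarrow\quad\cE_{F'}-\cE_F\text{ is nondecreasing}.
\end{equation}

\subsection{From Codes to Configurations}

It is convenient to rescale the coordinates so that every codeword in the list has agreement one.

\begin{definition}
Let $b>1$ and $\theta=1-1/b$. A \emph{configuration} consists of a finite set $\Omega$ with weights $\nu_i>0$, a set $A\subseteq V$, and subspaces $K_i\subseteq V$ and subsets $B_i\subseteq A$ for $i\in\Omega$, such that:
\begin{enumerate}\itemsep0pt
\item[(C1)] $\sum_i\nu_i\dim(U\cap K_i)\le\theta\dim U$ for every subspace $U\subseteq V$;
\item[(C2)] each $B_i$ meets at most $\ell$ cosets of $K_i$;
\item[(C3)] for each $x\in A$, the set $T_x=\{i:x\in B_i\}$ has weight $\nu(T_x)=1$.
\end{enumerate}
We write $\pi_i:V\to V/K_i$ for the quotient map, $m=\nu(\Omega)$, and $m(P)=\nu\{i:B_i\cap P\ne\emptyset\}$ for $P\subseteq A$.
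\end{definition}

Replacing $A$ by a subset $P$ and each $B_i$ by $B_i\cap P$ gives another configuration. The next lemma is a form of the familiar dimension bound for lists \cite{GW13,GG25}.

\begin{lemma}\label{lem:rank}
For $P\subseteq A$, both $\rk P$ and $\sum_i\nu_i\rk(P\cap B_i)$ are at most $\ell b\,m(P)$.
\end{lemma}

\begin{proof}
Let $U=\Span(P-P)$. The set $P\cap B_i$ lies in at most $\ell$ cosets of $U\cap K_i$, so its rank is at most $\ell+\dim(U\cap K_i)$. By (C1),
\[
\textstyle\sum_i\nu_i\rk(P\cap B_i)\le\ell\,m(P)+\theta\rk P.
\]
Applying (C3) to a maximal affinely independent subset of $P$ shows that the left side is at least $\rk P$. Hence $\rk P\le\ell b\,m(P)$. Substituting this back gives the second claim.
\end{proof}

\begin{proposition}\label{prop:red}
Let $A$ be a nonempty set of messages, each of whose codewords agrees with the input lists in at least $(R+\eps)n$ coordinates. Let $V=\Span(A-A)$, and let $K_i\subseteq V$ be a subspace containing $(A-A)\cap H_i$. Suppose that
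\begin{equation}\label{eq:design}
\textstyle\sum_i\dim(U\cap K_i)\le Rn\dim U\qquad\text{for all subspaces }U\subseteq V.
\end{equation}
Then a translate of $A$ is the point set of a configuration with
\[
b\le1+\frac R\eps,\qquad m\le\frac1{R+\eps},\qquad b(m-\theta)\le\frac{1-R}{\eps}.
\]
Moreover, $\rk A\le\ell/\eps$.
\end{proposition}

\begin{proof}
Put $t=\lceil(R+\eps)n\rceil/n$, $\Omega=[n]$ and $\nu_i=1/(tn)$. Let $T_x$ be any $tn$ coordinates at which $x$ agrees, and translate $A$ into $V$. Then (C1)--(C3) hold with $\theta=R/t$, so $b=t/(t-R)$ and $m=1/t$. The inequalities follow from $t\ge R+\eps$ and Lemma~\ref{lem:rank}.
\end{proof}

\section{Warm-up: An Explicit Bound with the Optimal Exponent}\label{sec:warm}

We first apply Theorem~\ref{thm:bl} with capped lengths. Only the average agreement matters here.

\begin{theorem}\label{thm:warm}
Assume (C1) and (C2). If $A\neq\emptyset$ and $\sum_i\nu_i|B_i|\ge\alpha|A|$ for some $\alpha>\theta$, then
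\[
|A|\le\frac{m-\theta}{\alpha-\theta}\,\ell^{\,\alpha/(\alpha-\theta)}.
\]
\end{theorem}

\begin{proof}
We have $m\ge\alpha>\theta$. By (C1), the maps $\pi_i$ and weights $s_i=\nu_i/(m-\theta)$ satisfy the hypothesis of Theorem~\ref{thm:bl}. Let $c=1+\frac{\alpha}{\alpha-\theta}\log\ell$. Take $\varphi_x(a)=\min(a,c)$ for $x\in A$, and $\varphi_x=0$ otherwise.

Since $\log_+y\le y/e$, every distribution $p$ on $V$ satisfies
\[
\min\Big(\log\frac1{p(x)},c\Big)=c-\log_+(e^cp(x))\ge c-e^{c-1}p(x).
\]
Thus $\Cost(\mathrm{id})\ge c|A|-e^{c-1}$. The uniform distribution on $\pi_i(B_i)$ shows that $\Cost(\pi_i)\le c|A|-(c-\log\ell)|B_i|$; this is also true if $B_i$ is empty. Theorem~\ref{thm:bl} now gives
\[
(m-\theta)\big(c|A|-e^{c-1}\big)\le mc|A|-\alpha(c-\log\ell)|A|.
\]
Rearranging, $\big((\alpha-\theta)c-\alpha\log\ell\big)|A|\le(m-\theta)e^{c-1}$. The coefficient of $|A|$ is $\alpha-\theta$ by the choice of $c$.
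\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $d=\lfloor\ell/\eps\rfloor$. Any nonempty subset of the list with rank at most $d+1$ satisfies \eqref{eq:design} with $K_i=V\cap H_i$. By the last claim of Proposition~\ref{prop:red}, the list therefore contains no $d+1$ affinely independent messages. So the proposition applies to the whole list $A$. Theorem~\ref{thm:warm} with $\alpha=1$ gives $|A|\le b(m-\theta)\ell^b\le\frac{1-R}{\eps}\ell^{1+R/\eps}$.
\end{proof}

\begin{remark}\label{rem:avg}
Let $L$ be as in (a), and suppose the code is a $(\lfloor L\rfloor,R)$-design. Apply Theorem~\ref{thm:warm} to any $\lfloor L\rfloor+1$ messages, with $\nu_i=1/n$, $\theta=R$ and $\alpha=R+\eps$. It shows that their average agreement is less than $(R+\eps)n$.
\end{remark}

\section{The Optimal Bound}\label{sec:opt}

Theorem~\ref{thm:main}(b) follows from the next theorem, since the proof of (a) showed that Proposition~\ref{prop:red} applies to the whole list.

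\begin{theorem}\label{thm:config}
Let $C_0=e^{170}$. Every configuration with $\ell\ge2$ has $|A|\le21C_0\,m\ell^b$.
\end{theorem}

If $b\le C_0$, this follows from Theorem~\ref{thm:warm}. So assume $b>C_0$, and write
\[
\lambda=\log\ell,\qquad M=\ell^b,\qquad g=\ell(b+1).
\]
Since $\ell\ge2$, we have $g\le\ell^{1+\log_2(b+1)}$. Hence
\begin{equation}\label{eq:big}
g\ge C_0+1\qquad\text{and}\qquad M\ge g^{4400}.
\end{equation}

\subsection{A Potential on Subspaces}

Fix $T\subseteq\Omega$. Define a function $u_i$ on $V/K_i$ by $u_i=\frac1\ell\one_{\pi_i(B_i)}$ if $i\in T$, and $u_i=0$ otherwise. We enlarge each kernel using the filtration of its input list, and measure how badly the enlarged spaces violate (C1):
\begin{gather*}
K_{i,\tau}=\pi_i^{-1}\big(\N_\tau(\cE_{u_i})\big),\qquad
e_\tau(Y)=\sum_i\nu_i\dim(Y\cap K_{i,\tau})-\theta\dim Y,\\
r_T(U)=\int_0^\infty\max_{Y\subseteq U}e_\tau(Y)\,d\tau .
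\end{gather*}

\begin{lemma}\label{lem:r}
We have $r_T(V)\le\lambda\nu(T)$. The function $r_T$ is supermodular, and hence
\[
\textstyle\sum_i\nu_ir_T(U\cap K_i)\le\theta\,r_T(U)\qquad\text{for every }U.
\]
\end{lemma}

\begin{proof}
By (C1), $e_\tau(Y)\le\sum_i\nu_i\dim(K_{i,\tau}/K_i)$. By Lemma~\ref{lem:hn}(i), the right side integrates to $\sum_i\nu_i\Ent(u_i)\le\lambda\nu(T)$.

Clearly $r_T(0)=0$ and $r_T$ is nondecreasing. We also have $e_\tau(Y)+e_\tau(Y')\le e_\tau(Y\cap Y')+e_\tau(Y+Y')$. Take $Y$ and $Y'$ to be maximizers inside $U$ and $U'$. Then $Y\cap Y'\subseteq U\cap U'$ and $Y+Y'\subseteq U+U'$, which gives supermodularity. The last claim is Lemma~\ref{lem:hn}(iv).
\end{proof}

To a nonempty set $P\subseteq A$ we attach a random pair $(X,\omega)$. The point $X$ is uniform on $P$, and $\Pr[\omega=i\mid X]=\nu_i$ for $i\in T_X$. Given $\omega$, the point $X$ is uniform on $P\cap B_\omega$. Define
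\[
D(P)=I(X;\omega),\qquad\delta(P)=D(P)+\lambda-\frac1b\log|P|.
\]
The quantity $D(P)$ vanishes when all points of $P$ have the same agreement set. The quantity $\delta(P)$ vanishes for a grid of size $\ell^b$ with a common agreement set. The first part of the next lemma is the entropy estimate of \cite{BCDZ25} in our notation. The second part says that when $\delta(P)$ is small, any subspace carrying most of $P$ has large potential.

\begin{lemma}\label{lem:key}
Let $P\subseteq A$ be nonempty, and write $\delta=\delta(P)$.
\begin{enumerate}\itemsep0pt
\item[(i)] $0\le\lambda-H(\pi_\omega X\mid\omega)\le\delta$.
\item[(ii)] Suppose that $\delta\le\lambda/4$, that $\nu(T_x\setminus T)\le1/10$ for all $x\in P$, and that $P$ meets at most $\ell^{b/4}$ cosets of a subspace $U$. Then $r_T(U)\ge\lambda e^{-10\delta-12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\one_P/|P|$ and $F_i=F\one_{B_i}$, so that $\nu_iF_i(x)=\Pr[X=x,\omega=i]$.

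(i) The first inequality is (C2). For the second, \eqref{eq:mono} and Lemma~\ref{lem:hn}(iv) give
\[
\log|P|-D(P)-H(\pi_\omega X\mid\omega)=\sum_i\nu_i\cE_{F_i}(K_i)\le\sum_i\nu_i\cE_F(K_i)\le\theta\log|P|.
\]
This rearranges to the claim.

(ii) Put $\kappa=e^{10(\delta+1)}$, $G=F/\kappa$ and $G_i=F_i/\kappa$. On $V/K_i$, let $v_i=\pi_iG_i$ and $v_i'=\min(v_i,u_i)$. We test $r_T(U)$ on the spaces $Y_\tau=\N_\tau(\cE_G^U)\subseteq U$.

Let $Y_{i,\tau}=\N_\tau(\cE_{G_i}^U)$. Lemma~\ref{lem:hn}(ii), (iii) and \eqref{eq:mono} give
\[
Y_{i,\tau}\subseteq Y_\tau,\qquad
\pi_i(Y_{i,\tau})\subseteq\N_\tau(\cE_{v_i}),\qquad
\N_\tau(\cE_{v_i'})\subseteq\N_\tau(\cE_{v_i})\cap\pi_i(K_{i,\tau}).
\]
Consequently
\[
\dim(Y_\tau\cap K_{i,\tau})\ge\dim Y_{i,\tau}-\big(\dim\N_\tau(\cE_{v_i})-\dim\N_\tau(\cE_{v_i'})\big).
\]
Integrate using Lemma~\ref{lem:hn}(i), and multiply by $\kappa$. We obtain
\begin{equation}\label{eq:test}
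\kappa\,r_T(U)\ge\Big[H(X\mid\omega,X+U)-\theta H(X\mid X+U)\Big]-\kappa\sum_i\nu_i\big(\Ent(v_i)-\Ent(v_i')\big).
\end{equation}
Conditioning on $\omega$ lowers $H(X\mid X+U)$ by at most $D(P)$. Also $H(X\mid X+U)\ge\log|P|-b\lambda/4$. So the bracket is at least
\[
\tfrac1bH(X\mid X+U)-D(P)\ge\tfrac34\lambda-\delta\ge\tfrac12\lambda .
\]

It remains to bound the last term of \eqref{eq:test}. We claim that $\Ent(v_i)-\Ent(v_i')\le\lambda\|v_i-v_i'\|_1$. If $v_i'=0$, this holds because $v_i$ has support of size at most $\ell$. Otherwise, use $p=v_i'/\|v_i'\|_1$ in \eqref{eq:ent}. Wherever $v_i>v_i'$, we have $v_i'=1/\ell$, and hence $p\ge1/\ell$ because $\|v_i'\|_1\le1$. This proves the claim.

Since $\kappa\nu_iv_i(y)=\Pr[\omega=i,\ \pi_iX=y]$, we have
\[
\kappa\sum_i\nu_i\|v_i-v_i'\|_1\le\Pr[\omega\notin T]+\Pr[v_\omega(\pi_\omega X)>1/\ell].
\]
The first probability is at most $1/10$. For the second, let $p_i$ be the law of $\pi_iX$ given $\omega=i$, and let $\xi=\log(\ell\,p_\omega(\pi_\omega X))$. Since $\kappa v_i\le p_i$, the event implies $\xi>\log\kappa$. By (i), $\E\xi\le\delta$. The negative part of $\xi$ has mean at most $1$, because $p\log_+\frac1{\ell p}\le\frac1{e\ell}$ and $p_i$ has at most $\ell$ atoms. Markov's inequality gives $\Pr[\xi>\log\kappa]\le(\delta+1)/\log\kappa=1/10$.

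Thus \eqref{eq:test} gives $\kappa\,r_T(U)\ge\lambda/2-\lambda/5\ge e^{-2}\lambda$.
\end{proof}

\subsection{Large Sets Have Large Potential}

We now trade the hypothesis on $\delta$ for hypotheses on $|P|$ and $m(P)$.

\begin{lemma}\label{lem:local}
Let $P\subseteq A$ satisfy $|P|=\lceil C_0M\rceil$, $m(P)\le g^{20}$, and $\nu(T_x\setminus T)\le1/10$ for all $x\in P$. If $P$ meets at most $\ell$ cosets of a subspace $K$, then $r_T(K)>\lambda$.
\end{lemma}

\begin{proof}
Suppose that $r_T(K)\le\lambda$, and let $U_0=K\cap\Span(P-P)$. Then $P$ meets at most $\ell$ cosets of $U_0$, and $r_T(U_0)\le\lambda$. By Lemma~\ref{lem:rank}, $\dim U_0\le g^{21}$.

\emph{The process.} Choose $X$ uniformly from $P$. Given $X$, choose $\omega_1,\omega_2,\dots$ independently from $T_X$ according to $\nu$. Put
\[
P_j=P\cap B_{\omega_1}\cap\dots\cap B_{\omega_j},\qquad
U_j=U_0\cap K_{\omega_1}\cap\dots\cap K_{\omega_j},\qquad
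Z_j=\log\frac{|P|}{|P_j|}.
\]
Given $\omega_{\le j}$, the point $X$ is uniform on $P_j$, and $\omega_{j+1}=i$ with probability $\nu_i|P_j\cap B_i|/|P_j|$. It follows that $\E[e^{Z_{j+1}}\mid\omega_{\le j}]=m(P_j)e^{Z_j}\le g^{20}e^{Z_j}$. In the same way, Lemma~\ref{lem:r} and (C1) show that $r_T(U_j)e^{Z_j}$ and $\dim(U_j)e^{Z_j}$ are supermartingales. Hence
\begin{equation}\label{eq:super}
\E\big[r_T(U_j)e^{Z_j}\big]\le\lambda,\qquad\E\big[\dim(U_j)e^{Z_j}\big]\le g^{21}.
\end{equation}
We stop at $J=\lfloor b/4\rfloor-1\ge b/5$. For $j\le J$, the set $P_j$ meets at most $\ell^{j+1}\le\ell^{b/4}$ cosets of $U_j$.

\emph{The set rarely collapses.} Let $\Gamma=b\lambda/100$. If $j\le J$ and $Z_j\le\Gamma$, then $|P_j|>\ell^{b/4}$, so $U_j\neq0$. Therefore
\[
\E\big[e^{Z_{j+1}}\one[Z_j\le\Gamma]\big]\le g^{20}\,\E\big[\dim(U_j)e^{Z_j}\big]\le g^{41}.
\]
By Markov's inequality, $\Pr[Z_j\le\Gamma<Z_{j+1}]\le g^{41}M^{-1/100}$. Sum over $j<J\le g$, and use $Z_J\le\log|P|\le g^2$ and \eqref{eq:big}. This gives
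\begin{equation}\label{eq:tail}
\E\big[Z_J\one[Z_J>\Gamma]\big]\le g^{44}M^{-1/100}\le1.
\end{equation}

\emph{The last step reveals little.} We have
\[
\E D(P_j)=\E Z_{j+1}-\E Z_j=H(\omega_{j+1}\mid\omega_{\le j})-H(\omega_1\mid X).
\]
The right side is nonincreasing in $j$, by exchangeability. So $\E D(P_J)\le\E Z_J/J\le5\,\E Z_J/b$. Let $\Delta=\log(|P|/M)\ge170$, and let $\delta_J=\delta(P_J)=D(P_J)+(Z_J-\Delta)/b$. Lemma~\ref{lem:key}(i) gives $\delta_J\ge0$, and so
\begin{equation}\label{eq:delta}
0\le\E\delta_J\le\frac{6\,\E Z_J-\Delta}{b}.
\end{equation}

\emph{Conclusion.} If $\delta_J\le\lambda/4$, then Lemma~\ref{lem:key}(ii) gives
\[
Z_J\le\log\big(r_T(U_J)e^{Z_J}/\lambda\big)+10\delta_J+12 .
\]
If $\delta_J>\lambda/4$ and $Z_J\le\Gamma$, then $Z_J\le4\Gamma\delta_J/\lambda=b\delta_J/25$. So in all cases
\[
Z_J\le r_T(U_J)e^{Z_J}/\lambda+12+(10+b/25)\delta_J+Z_J\one[Z_J>\Gamma].
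\]
Take expectations and use \eqref{eq:super}, \eqref{eq:tail} and \eqref{eq:delta}. Since $b\ge250$,
\[
\E Z_J\le14+6\Big(\frac{10}b+\frac1{25}\Big)\E Z_J\le14+\frac12\E Z_J .
\]
Thus $\E Z_J\le28$. Now \eqref{eq:delta} gives $\Delta\le168$, a contradiction.
\end{proof}

\subsection{Cutting the List into Cells}

At very low rates $m$ can exceed $g^{20}$, so the bound on $m(P)$ in Lemma~\ref{lem:local} is not automatic. We obtain it by cutting $A$ into pieces that each use few coordinates. Call a nonempty set $Q\subseteq A$ a \emph{cell} if
\[
m(Q)\le g^{11}\qquad\text{and}\qquad|Q|\ge m(Q)M/g^7.
\]

\begin{lemma}\label{lem:cell}
If $|A|\ge mM$, then $A$ contains a cell.
\end{lemma}

\begin{proof}
We first record two consequences of Theorem~\ref{thm:warm}. For all $P\subseteq A$ and $T\subseteq\Omega$,
\begin{equation}\label{eq:T}
|P|\le gM\nu(T)+g^2\sum_{i\notin T}\nu_i|P\cap B_i|.
\end{equation}
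To see this, let $\eta=\frac1{b(b+1)}\ge g^{-2}$. The second term bounds the number of $x\in P$ with $\nu(T_x\setminus T)>\eta$. To the other points, apply Theorem~\ref{thm:warm} with index set $T$ and $\alpha=1-\eta$. Since $\alpha-\theta=\frac1{b+1}$, there are at most $(b+1)\nu(T)\ell^{b+1}=gM\nu(T)$ of them.

Next, take $T=\{i:K_i\cap\Span(P-P)\ne0\}$. Then $\nu(T)\le\rk P$ by (C1), and $|P\cap B_i|\le\ell$ for $i\notin T$ by (C2). So \eqref{eq:T} gives
\begin{equation}\label{eq:slope}
|P|\le gM\rk P+g^3m(P).
\end{equation}

If $m\le g^3$, then $A$ itself is a cell. Otherwise let $N=\lfloor m/g^3\rfloor\ge m/(2g^3)$, and sample $i_1,\dots,i_N$ independently from $\nu/m$. Let $Y_j$ be the affine span of $B_{i_1}\cup\dots\cup B_{i_j}$, with $Y_0=\emptyset$. Let $Y=Y_j$ for an independent uniform $j\in\{0,\dots,N-1\}$, and put $Q_i=B_i\setminus Y$. We show that some $Q_i$ is a cell.

\emph{The sets $Q_i$ are large.} Lemma~\ref{lem:rank} gives $\sum_i\nu_i\rk B_i\le gm$. Hence $\E\rk(A\cap Y)\le Ng\le m/g^2$, and \eqref{eq:slope} gives $\E|A\cap Y|\le2mM/g$. Now let $T=\{i:\rk B_i>g^3\}$, so that $\nu(T)\le m/g^2$. Applying \eqref{eq:T} to $A\setminus Y$ yields
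\begin{equation}\label{eq:large}
\E\sum_{i\notin T}\nu_i|Q_i|\ge\frac{mM-3mM/g}{g^2}\ge\frac{mM}{2g^2}.
\end{equation}

\emph{They use few coordinates.} Fix $i$. Given $Y_j$, the set $B_{i_{j+1}}$ meets $B_i\setminus Y_j$ with probability $m(B_i\setminus Y_j)/m$. When it does, $\rk(B_i\cap Y_{j+1})>\rk(B_i\cap Y_j)$. This can happen at most $\rk B_i$ times. Hence $\E\,m(Q_i)\le(m/N)\rk B_i\le2g^3\rk B_i$, and
\begin{equation}\label{eq:few}
\E\sum_{i\notin T}\nu_i\,m(Q_i)\le2g^4m.
\end{equation}

By \eqref{eq:large} and \eqref{eq:few}, there are an outcome and an index $i\notin T$ such that $Q=Q_i$ is nonempty and $|Q|\ge m(Q)M/(4g^6)$. Since $\rk Q\le g^3$, inequality \eqref{eq:slope} gives
\[
m(Q)M/(4g^6)\le g^4M+g^3m(Q).
\]
By \eqref{eq:big}, this forces $m(Q)\le8g^{10}$. So $Q$ is a cell.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:config}}

Use Lemma~\ref{lem:cell} to remove cells from $A$ until fewer than $mM$ points remain. Let $A_0$ be the union of the removed cells, and let $n_i$ be the number of them that meet $B_i$. Then
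\begin{equation}\label{eq:ni}
\sum_i\nu_in_i=\sum_Qm(Q)\le g^7|A_0|/M.
\end{equation}
For $T\subseteq\Omega$, put $A(T)=\{x\in A_0:\nu(T_x\setminus T)\le1/10\}$. We claim that every nonempty $T$ contains an index $i$ with
\begin{equation}\label{eq:light}
|A(T)\cap B_i|\le C_0M+n_iM/g^8.
\end{equation}

Suppose that \eqref{eq:light} fails for some $i\in T$. Discard the cells that contain fewer than $M/g^8$ points of $A(T)\cap B_i$. More than $C_0M$ points of this set remain. We can therefore choose $P\subseteq A(T)\cap B_i$ of size $\lceil C_0M\rceil$ from at most $\lceil C_0g^8\rceil\le g^9$ cells. Then $m(P)\le g^{20}$, and Lemma~\ref{lem:local} gives $r_T(K_i)>\lambda$. If this happened for every $i\in T$, Lemma~\ref{lem:r} would give
\[
\lambda\nu(T)<\sum_i\nu_ir_T(K_i)\le\theta\,r_T(V)\le\lambda\nu(T),
\]
which is absurd. This proves the claim.

Start with $T=\Omega$, and repeatedly delete an index satisfying \eqref{eq:light} until $T$ is empty. When $i$ is deleted, charge $\nu_i$ to every point of $A(T)\cap B_i$, where $T$ is the set just before the deletion. A point $x\in A_0$ stays in $A(T)$ until more than $1/10$ of the weight of $T_x$ has been deleted. So its total charge exceeds $1/10$. By \eqref{eq:light} and \eqref{eq:ni},
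\[
\frac{|A_0|}{10}\le\sum_i\nu_i\Big(C_0M+\frac{n_iM}{g^8}\Big)\le C_0mM+\frac{|A_0|}{g}.
\]
Hence $|A_0|\le20C_0mM$, and $|A|\le|A_0|+mM\le21C_0mM$. \qed

\subsection{Application to the Standard Families}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Let $\mu=\eps^2/(4\log\ell)\le\eps/2$ and $d=\lfloor2\ell/\eps\rfloor$. We apply our bounds with $(R+\mu,\eps-\mu)$ in place of $(R,\eps)$. The radius is unchanged, and the exponent grows by
\[
\frac{R+\eps}{\eps-\mu}-\frac{R+\eps}{\eps}\le\frac{2\mu}{\eps^2}=\frac1{2\log\ell}.
\]
So the list size grows by a factor of at most $\sqrt e<2$. Thus every $(d,R+\mu)$-design code is $(1-R-\eps,\ell,L)$ list-recoverable.

\emph{Explicit codes.} If $s\ge16\ell\log\ell/\eps^3$, then $\frac{Rs}{s-d+1}\le R+\frac{2d}s\le R+\mu$. The first two items now follow from Theorems~\ref{thm:gk} and~\ref{thm:ggh}. If only $s\ge16\ell/\eps^2$, the same calculation works with $\mu=\eps/4$ and gives the exponent $\frac43(1+R/\eps)$.

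\emph{Random linear codes.} We use a union bound in the style of \cite{LMS25}. Allow any dimension $k\le(R+\mu/2)n$, and suppose that some list has more than $L$ messages. Let $A$ consist of $d+1$ affinely independent messages from this list if there are that many, and of any $L+1$ messages from it otherwise. In both cases $V=\Span(A-A)$ has dimension at most $d$, and $|A|\le L'=\max(L,d)+1$.

Let $K_i$ be the span of $(A-A)\cap H_i$. By Proposition~\ref{prop:red} and Theorem~\ref{thm:config}, inequality \eqref{eq:design} must fail with $R+\mu$ in place of $R$. So some nonzero $U\subseteq V$ satisfies
\[
\textstyle\sum_i\dim(U\cap K_i)>(R+\mu)n\dim U.
\]
Translate $A$ into $V$ and choose a basis of $V$. In these coordinates there are $q^{O_{d,L}(1)}$ possibilities for $A$ and $U$. Each $K_i$ is spanned by at most $d$ differences, so it has at most $(L')^{2d}$ possibilities. There are at most $q^{k\dim U}$ embeddings of $U$ in $\F_q^k$.

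Once these choices are fixed, the $i$th column of the generator matrix must annihilate the image of $U\cap K_i$ for every $i$. This has probability less than $q^{-(R+\mu)n\dim U}$. The total failure probability is therefore at most
\[
q^{O_{d,L}(1)}\big((L')^{2d}q^{-\mu/2}\big)^n.
\]
This is $o_n(1)$ when $q\ge(L')^{8d/\mu}=\exp(O(\ell\log^2\ell/\eps^4))$.

\emph{Random RS codes.} Apply Theorem~\ref{thm:lms}, with slack $\mu/2$, to random linear codes of rate $R+\mu/2$.
\end{proof}

\section{The Lower Bound and the Chen--Zhang Conjecture}\label{sec:lower}

The lower bounds in \cite{CZ25,LMS25,LS25} place one grid of codewords on one set of coordinates. We place several grids on disjoint sets of coordinates. We also allow sides of different lengths, which removes the rounding in the exponent.

\begin{lemma}\label{lem:grids}
Let $\mathcal C\subseteq(\F_q^s)^n$ be $\F_q$-linear of rate at least $R$. Let $T_1,\dots,T_m\subseteq[n]$ be disjoint, let $\ell_1,\dots,\ell_h$ be positive integers with $h\ge1$, and let $c\ge m\sum_j\ell_j$. Suppose that there are sets $I_{z,j}\subseteq T_z$, for $z\in[m]$ and $j\in[h]$, such that
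\[
|T_z\setminus I_{z,j}|\le Rn-c\qquad\text{and}\qquad\prod_{j:\,i\in I_{z,j}}\ell_j\le\ell\quad\text{for all }i\in T_z.
\]
Then there are input lists of size at most $\ell$, and $m\prod_j\ell_j$ distinct codewords, each of which agrees with the lists on all of some $T_z$.
\end{lemma}

\begin{proof}
The codewords vanishing on $T_z\setminus I_{z,j}$ form a space of dimension at least $c$. So we can greedily choose a set $E_{z,j}$ of $\ell_j$ such codewords, with all the chosen codewords linearly independent. The sumsets $E_{z,1}+\dots+E_{z,h}$ are then disjoint, and each has size $\prod_j\ell_j$. At a coordinate $i\in T_z$, only the summands with $i\in I_{z,j}$ can be nonzero. So the $z$th sumset takes at most $\ell$ values there, and we let $S_i$ be the set of these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=R+\eps$, $b=t/\eps>1$ and $c=\lceil(b+4)\ell/t\rceil$. Take $m=\lfloor n/u\rfloor\ge n/(2u)$ disjoint sets $T_z$ of size $u=\lceil tn\rceil$. Every $I_{z,j}$ will have size $w=u-\lfloor Rn\rfloor+c$, which gives the first condition of Lemma~\ref{lem:grids}. The ratio $b'=u/w$ is at most $b$ and tends to $b$. For large $n$ we may thus write $b'=a+\beta$, with $a\ge0$ an integer and $1\le\beta<2$.

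Inside each $T_z$, first take $a$ disjoint sets of size $w$, each with $\ell_j=\ell$. Arrange the remaining $\beta w$ coordinates on a cycle, and let $k_0=\lfloor\log_2\ell\rfloor$. Lay $\lfloor\beta k_0\rfloor$ arcs of length $w$ end to end around the cycle, each with $\ell_j=2$. Every coordinate of the cycle is covered at most $k_0$ times, so the second condition holds. Also $m\sum_j\ell_j\le(b\ell+4k_0)/t\le c$. The resulting list has size
\[
m\,\ell^a2^{\lfloor\beta k_0\rfloor}\ge\frac{n}{2u}\cdot\frac{\ell^a(\ell/2)^\beta}{2}\ge\frac{n}{16u}\ell^{b'}=(1-o_n(1))\frac{\ell^b}{16t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $\rho=1-1/\ell$ and $R_0=\frac{a-2}{(a-1)\ell}$. Since $\ell^{a-2}\ge(a-1)^2$, the conjectured rate satisfies
\[
R^*=\frac{a-1}{a}\cdot\frac{\ell^{a-1}-\ell}{\ell^a-\ell}
>\frac{a-1}{a\ell}\big(1-\ell^{2-a}\big)
\ge\frac{a-1}{a\ell}\Big(1-\frac1{(a-1)^2}\Big)=R_0 .
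\]
Fix $R\in(R_0,R^*)$, and let $n$ be a large multiple of $\ell(a-1)$. Split $[n]$ into $\ell$ equal sets $T_z$. Split each $T_z$ into $a-1$ equal sets $I_{z,j}$, each with $\ell_j=\ell$. Then $|T_z\setminus I_{z,j}|=R_0n$, so Lemma~\ref{lem:grids} applies to every $\F_q$-linear code of rate at least $R$. It produces $\ell\cdot\ell^{a-1}=L+1$ codewords, each with agreement at least $n/\ell=(1-\rho)n$. In particular, no folded RS code with these parameters is $(\rho,\ell,L)$ list-recoverable.
\end{proof}

\section{Proof of the Brascamp--Lieb Inequality for Concave Costs}\label{sec:bl}

We use the standard induction through a critical subspace \cite{BCCT08,CDKSY13,BCDZ25}. For a nonlinear cost, the induction must keep track of the length $a$ already spent on the quotient, so we prove a stronger statement that is uniform in $a$. For a subspace $K$ and $a\ge0$, define
\[
\Phi_K(a)=\inf_p\sum_{x\in V}\varphi_x\Big(a+\log\frac1{p(x+K)}\Big),\qquad
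\Phi=\Phi_{\{0\}},\qquad
\gamma(K)=\sup_{a\ge0}\big(\Phi(a)-\Phi_K(a)\big),
\]
where $p$ ranges over distributions on $V/K$.

Each $\Phi_K$ is bounded, nondecreasing and concave, being an infimum of such functions. We have $\sum_x\varphi_x(a)\le\Phi_K(a)\le\Phi(a)$, and all three tend to $\sum_x\varphi_x(\infty)$ as $a\to\infty$. We take this limit as their value at $a=\infty$. Costs are subadditive, so $\Phi(a)\le\Phi(0)+\sum_x\varphi_x(a)$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(\{0\})=0\qquad\text{and}\qquad0\le\gamma(K)\le\Phi(0).
\end{equation}

\begin{proposition}\label{prop:gain}
Let $w_K\ge0$ be weights on the nonzero subspaces of $V$ such that $\sum_Kw_K\dim(K\cap U)\le\dim U$ for all $U\subseteq V$. Then $\sum_Kw_K\gamma(K)\le\Phi(0)$ for every family of costs.
\end{proposition}

\begin{proof}
We use induction on $\dim V$; the case $V=0$ is trivial. Taking $U=K$ shows that $w_K\le1$. So the admissible weights form a polytope. The conclusion is linear in $w$, so we may assume that $w$ is a vertex.

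Suppose that no constraint with $0\ne U\ne V$ is tight. Then the only nontrivial tight constraints are nonnegativity constraints and possibly the one for $U=V$. So $w$ has at most one nonzero entry, and \eqref{eq:gamma} finishes the proof.

Now suppose that the constraint for some $0\neq W\ne V$ is tight. The spaces $K\cap W$, with weights $w_K$, satisfy the hypothesis in $W$. The spaces $\bar K=(K+W)/W$ satisfy it in $V/W$. Indeed, for $U\supseteq W$,
\[
\sum_Kw_K\dim\big(\bar K\cap(U/W)\big)=\sum_Kw_K\big(\dim(K\cap U)-\dim(K\cap W)\big)\le\dim U-\dim W.
\]
Zero subspaces can be ignored in both cases, by \eqref{eq:gamma}.

Identify each coset $z\in V/W$ with $W$ by a translation. The costs $(\varphi_x)_{x\in z}$ then define functions $\Phi^z_J$ and $\Phi^z$, and numbers $\gamma^z(J)$, for subspaces $J\subseteq W$. The functions $\bar\varphi_z=\Phi^z-\Phi^z(0)$ are costs on $V/W$. They define $\bar\Phi_{\bar K}$, $\bar\Phi$ and $\bar\gamma$. Put $c=\sum_z\Phi^z(0)$. A distribution on $V$ amounts to a distribution on $V/W$ together with a distribution on each coset, so
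\begin{equation}\label{eq:chain}
\Phi(a)=c+\bar\Phi(a).
\end{equation}

Next, let $p$ be a distribution on $V/K$, and let $\bar p$ be its image on $V/(K+W)$. For $z\in V/W$, put $a_z=a+\log(1/\bar p(z+K))$. The cosets of $K\cap W$ in $z$ correspond bijectively to the cosets of $K$ in $z+K$. So if $a_z<\infty$, then $p(x+K)/\bar p(z+K)$ is a distribution on the former, and
\[
\sum_{x\in z}\varphi_x\Big(a+\log\frac1{p(x+K)}\Big)\ge\Phi^z_{K\cap W}(a_z)\ge\Phi^z(a_z)-\gamma^z(K\cap W).
\]
This also holds when $a_z=\infty$. Summing over $z$ and taking the infimum over $p$ gives
\[
\Phi_K(a)\ge c+\bar\Phi_{\bar K}(a)-\sum_z\gamma^z(K\cap W).
\]
Together with \eqref{eq:chain}, this shows that $\gamma(K)\le\bar\gamma(\bar K)+\sum_z\gamma^z(K\cap W)$. The induction hypothesis, applied to $V/W$ and to each coset $z$, now gives
\[
\sum_Kw_K\gamma(K)\le\bar\Phi(0)+\sum_z\Phi^z(0)=\Phi(0).\qedhere
\]
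\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bl}]
We may assume that $V\ne0$. Let $K_i=\ker\pi_i$ and $\sigma=\sum_is_i$. The hypothesis says that $\sum_is_i\dim(U\cap K_i)\le(\sigma-1)\dim U$ for all $U$, so $\sigma\ge1$. If $\sigma=1$, every $\pi_i$ with $s_i>0$ is injective, and the theorem holds with equality. Otherwise, apply Proposition~\ref{prop:gain} with weight $s_i/(\sigma-1)$ on $K_i$, adding the weights of equal subspaces. This gives
\[
\sum_is_i\big(\Phi(0)-\Phi_{K_i}(0)\big)\le(\sigma-1)\Phi(0).
\]
Since $\Phi(0)=\Cost(\mathrm{id})$ and $\Phi_{K_i}(0)=\Cost(\pi_i)$, this is the required inequality.
\end{proof}

\end{document}
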